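\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\size}{\mathrm{size}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Kfam}{\mathcal{K}}
\newcommand{\mfi}{\textsc{Minimum Fill-in}}

\title{An $\widetilde{\Oh}(\sqrt{\opt})$-approximation algorithm for\\ \textsc{Minimum Fill-in}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \mfi{} problem asks for a smallest set of edges whose addition makes a given graph chordal. Natanzon, Shamir and Sharan [STOC 1998; SIAM J. Comput. 2000] gave a polynomial-time algorithm with approximation ratio $8\cdot\opt$, where $\opt$ is the optimum number of added edges. It has remained open whether a ratio sublinear in $\opt$ can be achieved on general graphs. We show that it can, by giving a deterministic polynomial-time algorithm with ratio $\Oh(\sqrt{\opt}\cdot\log^5(2\,\opt))$.
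\end{abstract}

\section{Introduction}\label{sec:intro}

A graph is \emph{chordal} if it has no \emph{hole}, that is, no induced cycle on four or more vertices. A \emph{completion} of a graph $G$ is a set of non-edges whose addition makes $G$ chordal. The \mfi{} problem asks for a smallest completion, and we write $\opt$ for its size. The problem comes from numerical linear algebra: if $G$ describes the nonzero entries of a sparse symmetric matrix, then $\opt$ is the number of new nonzeros that Gaussian elimination creates in the triangular factor under the best pivoting order~\cite{rose}. It is NP-hard~\cite{yannakakis}.

Exact algorithms for small values of the optimum have improved steadily. Kaplan, Shamir and Tarjan~\cite{kst} proved that deciding whether $\opt\le k$ is fixed-parameter tractable, and Fomin and Villanger~\cite{fv} reduced the dependence on $k$ to $k^{\Oh(\sqrt k)}$. Subexponential algorithms for related problems followed, among them the algorithm of Bliznets, Fomin, Pilipczuk and Pilipczuk~\cite{pic} for \textsc{Proper Interval Completion}.

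Much less is known about approximation. Agrawal, Klein and Ravi~\cite{akr} used nested dissection to approximate the \emph{total} number of edges, $m+\opt$, within a factor $\Oh(m^{1/4}\log^{3.5}n)$ on graphs with $n$ vertices and $m$ edges. A guarantee of this kind says little about the number of \emph{added} edges when the graph is dense and close to chordal. For the added edges, Natanzon, Shamir and Sharan~\cite{nss} obtained in 1998 the ratio $8\cdot\opt$. Better ratios are known for sparse graphs: $\Oh(d^{2.5}\log^4(d\cdot\opt))$ for maximum degree $d$~\cite{nss}, and $\Oh(\log\opt)$ and $\Oh(\sqrt{\opt}\log\opt)$ for planar graphs and for graphs excluding a fixed minor, respectively~\cite{fpv}. On the negative side, Cao and Sandeep~\cite{cs} excluded an approximation scheme unless $\mathrm{P}=\mathrm{NP}$, and a constant ratio would contradict the Small Set Expansion Conjecture~\cite{wapl}. To our knowledge, no ratio $o(\opt)$ has been obtained for general graphs; see~\cite{cs} for an account of this gap.

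\vskip 0.3cm

\noindent{\bf Our Results.} We obtain such a ratio. Up to logarithmic factors, it matches on all graphs the bound of~\cite{fpv} for graphs excluding a minor.

\begin{theorem}\label{thm:main}
There is a deterministic polynomial-time algorithm that, given a non-chordal graph, finds a completion of size $\Oh(\opt^{3/2}\log^5(2\,\opt))$.
\end{theorem}

No completion has more than $n^2$ edges, so in terms of $n$ the ratio improves from $\Oh(n)$ to $\Oh(n^{2/3}\log^{10/3}n)$. We in fact prove a finer statement. For positive integers $k$ and $\tau$, a \emph{$(k,\tau)$-completion} is a completion $F$ with $|F|\le k$ such that at most $\tau$ vertices are incident with more than $\tau$ edges of $F$.

\begin{theorem}\label{thm:fine}
There is a deterministic polynomial-time algorithm that, given a graph $G$, finds a completion whose size is $\Oh(\tau k\log^5(2k))$ for every pair $(k,\tau)$ such that $G$ has a $(k,\tau)$-completion.
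\end{theorem}

Every completion of size $k\ge1$ is a $(k,\lceil\sqrt{2k}\rceil)$-completion, so Theorem~\ref{thm:main} follows.

Our starting point is the idea behind the algorithm of Bliznets et al.~\cite{pic}, which has its roots in~\cite{fv}. A threshold $\tau$ divides the vertices into \emph{expensive} ones, which receive more than $\tau$ new edges and are therefore few, and \emph{cheap} ones. The neighbourhood of a cheap vertex barely changes, so it reveals a cut of the completed graph up to a few vertices. In~\cite{pic} the missing vertices are found by exhaustive search, and the graph is then divided along the recovered cuts. We use the same observation to compute $n$ sets such that every clique of the completed graph is contained in one of them up to $\Oh(\tau)$ vertices (Section~\ref{sec:exp}). In place of exhaustive search we round a linear program, which gives a balanced separator consisting of a near-clique and $\widetilde{\Oh}(\tau)$ further vertices (Section~\ref{sec:sep}).

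These further vertices need not be the right ones, and turning a wrong separator into a clique may increase the optimum by a large factor. A recursion analysed in terms of the optima of its subproblems would suffer this loss at every level. Our main step is to find a quantity that does not increase (Section~\ref{sec:split}). For each vertex we count, instead of its new neighbours, the number of cliques needed to cover them. If only \emph{minimal} separators are turned into cliques, then the sum of these numbers over all but $\widetilde{\Oh}(\tau)$ exceptional vertices is subadditive over the subproblems. Initially it is at most $2k$, and each level of the recursion adds $\widetilde{\Oh}(\tau)$ edges per unit of it (Section~\ref{sec:rec}).

Several ingredients have precedents. Recursive use of approximate separators goes back to~\cite{akr,lr}, and separators made of a clique and a few more vertices were used to approximate \textsc{Chordal Vertex Deletion}~\cite{almsz,jp}. Our linear program uses spreading constraints in the style of~\cite{enrs}. The argument of Section~\ref{sec:split} is related to the safe almost-clique separators of Bodlaender and Koster~\cite{bk} for treewidth, and to their counterpart for \mfi{}~\cite{bhv}.

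\section{Preliminaries}\label{sec:prelims}

\paragraph{Graph notation.}
Graphs are finite and simple. We write $N_J(\cdot)$ and $N_J[\cdot]$ for open and closed neighbourhoods of vertices and vertex sets in a graph $J$. A vertex is not counted as its own non-neighbour. A vertex is \emph{touched} by a completion if it is incident with one of its edges.

A component $C$ of $J-S$ is \emph{full} if $N_J(C)=S$. A set $S$, possibly empty, is a \emph{minimal separator} if $J-S$ has at least two full components. An inclusion-wise minimal set separating two given non-adjacent vertices is a minimal separator.

\paragraph{Chordal graphs.}
We use the following standard facts~\cite{golumbic}. Every nonempty chordal graph has a \emph{simplicial} vertex, that is, one whose neighbourhood is a clique. Gluing two chordal graphs along a common clique gives a chordal graph. The intersection graph of a family of subtrees of a tree is chordal. Conversely, every chordal graph $H$ has a \emph{clique tree} $T$: its nodes are the maximal cliques of $H$, and the nodes containing any given vertex $v$ form a subtree $T_v$. Distinct vertices $u,v$ are adjacent exactly when $T_u$ meets $T_v$. If $H[D]$ is connected, then $T_D:=\bigcup_{v\in D}T_v$ is a subtree.

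\paragraph{Holes and covers.}
The next three lemmata are essentially known~\cite{bgl,kst,nss}. We prove them in the form in which we need them.

\begin{lemma}\label{lem:hole-free}
Suppose that all holes of $J$ lie in $A\subseteq V(J)$. Then every completion of $J[A]$ contains a completion of $J$, which can be found in polynomial time.
\end{lemma}
\begin{proof}
We may put the vertices outside $A$ back one at a time, so assume that $A=V(J)\setminus\{v\}$, and let $F$ be a completion of $J-v$. For every component $C$ of $J-N_J[v]$ the set $N_J(C)$ is a clique, since otherwise $v$ would lie on a hole. Keep only the edges of $F$ that lie within $N_J(v)$ or within one of the sets $N_J[C]$. In the resulting graph, $N_J[v]$ and all the sets $N_J[C]$ induce chordal graphs, and these are glued along the cliques $N_J(C)$.
\end{proof}

An edge is \emph{critical} if it lies on a hole. By considering a shortest cycle through an edge $uv$ of $J$ that avoids $N_J(u)\cap N_J(v)$, we see that $uv$ is critical if and only if it is not a bridge of $J-(N_J(u)\cap N_J(v))$. In particular, critical edges can be listed in polynomial time. A \emph{cover} of $J$ is a vertex set that meets every critical edge.

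\begin{lemma}\label{lem:cover}
The vertices touched by any completion of $J$ form a cover. Conversely, given a cover $A$, one can find in polynomial time a completion of $J$ that touches only vertices of $A$.
\end{lemma}
\begin{proof}
Let $uv$ lie on a hole $O$ and let $F$ be a completion. A shortest cycle through $uv$ in $(J+F)[V(O)]$ is a triangle, and one of its other two edges belongs to $F$. This proves the first claim.

For the second claim, suppose that a hole $O$ passes through a vertex $b\notin A$. The neighbours $x,y$ of $b$ on $O$ belong to $A$. We claim that $A$ is a cover of $J+xy$.

Assume instead that an edge $uv$ with $u,v\notin A$ is critical in $J+xy$. The set $Q$ of common neighbours of $u$ and $v$ is the same in $J$ and in $J+xy$. The edge $uv$ is a bridge of $J-Q$ but not of $(J+xy)-Q$, so $x$ and $y$ lie in different components of $J-Q-uv$. As $uv$ is not an edge of $O$, both $x$--$y$ paths in $O$ meet $Q$. Thus $b\in Q$, and there is a vertex $q\in Q$ on $O$ that is non-adjacent to $b$. Since $x\notin Q$, we may assume by symmetry that $xu\notin E(J)$. The vertex $u$ is not on $O$, being a neighbour of $b$ other than $x$ and $y$. Now go from $b$ through $x$ along $O$ to $q$, and return to $b$ through $u$. This cycle avoids $N_J(b)\cap N_J(u)$, so $bu$ is critical in $J$. As $b,u\notin A$, this is a contradiction.

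We add $xy$ and repeat until all holes lie in $A$. Then we apply Lemma~\ref{lem:hole-free} to the set of all remaining non-edges within $A$.
\end{proof}

\paragraph{A polynomial kernel.}
The kernel of Natanzon et al.~\cite{nss} lets us replace $\log n$ by $\log(2k)$.

\begin{lemma}\label{lem:kernel}
Given $k$ and a graph $G$ that has a $(k,\tau)$-completion, one can compute in polynomial time a graph $G'$ on at most $2k^2+2k$ vertices that has a $(k,\tau)$-completion. Every completion $F'$ of $G'$ can be turned in polynomial time into a completion of $G$ of size at most $|F'|+k$.
\end{lemma}
\begin{proof}
Let $F$ be a $(k,\tau)$-completion. For non-adjacent $x,y$, let $M(x,y)$ be the set of vertices $b$ such that $x,b,y$ are consecutive on a hole. These are the common neighbours $b$ for which $x$ and $y$ are connected in $G-(N_G[b]\setminus\{x,y\})$, so the set is computable in polynomial time. If $xy\notin F$, then every $b\in M(x,y)$ is touched, as otherwise it would still lie on a hole in $G+F$. Hence $|M(x,y)|>2k$ implies $xy\in F$. As long as such a pair exists, we add it to $G$ and, in the analysis, remove it from $F$. This happens at most $k$ times.

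Afterwards every vertex on a hole is touched by $F$ or belongs to $M(x,y)$ for some $xy\in F$. Let $G'$ be induced by the vertices on holes, of which there are at most $2k+2k^2$. The restriction of $F$ is a $(k,\tau)$-completion of $G'$, and the last claim follows from Lemma~\ref{lem:hole-free}.
\end{proof}

The rest of the paper proves the following statement.

\begin{theorem}\label{thm:reduced}
There is a polynomial-time algorithm that, given an $n$-vertex graph $G$ and a positive integer $\tau\le n$, either fails or returns a completion of $G$. If $G$ has a $(k,\tau)$-completion, then the algorithm returns a completion of size $\Oh(\tau k\log^5 n)$.
\end{theorem}

To derive Theorem~\ref{thm:fine}, we run the procedure of Lemma~\ref{lem:kernel} for every $k\le n^2$. We apply Theorem~\ref{thm:reduced} with every $\tau$ to each resulting graph (unless it is empty), and return the smallest completion of $G$ obtained.

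From now on $G$, $n$, $k$ and $\tau$ are as in Theorem~\ref{thm:reduced}, and $n\ge4$. For the analysis we fix a $(k,\tau)$-completion $F_0$ and put $H_0=G+F_0$.

\paragraph{Region growing.}
Given nonnegative vertex lengths $x$ in a graph $\Gamma$, let $d(v,u)$ be the minimum, over all $v$--$u$ paths, of the total length of the vertices of the path other than $u$. It is $\infty$ if there is no such path. We need a vertex version of region growing~\cite{gvy,lr}. Put
\[
\ell=2n+1,\qquad \beta=10\lceil\ln(\ell+1)\rceil,\qquad \alpha=2\beta+10=\Oh(\log n).
\]

\begin{lemma}\label{lem:region}
Let $\Gamma$ have at most $\ell$ vertices, with nonnegative rational lengths $x_u$ and costs $c_u$, and let $\rho$ be a vertex of length $0$. One can find in polynomial time a set $X$ of vertices of positive length such that $c(X)\le\alpha\sum_u c_ux_u$ and every component $C$ of $\Gamma-X$ has a \emph{centre} $v\in C$ with $d(v,u)\le1/5$ for all $u\in N_\Gamma[C]$. The centre of the component containing $\rho$ is $\rho$.
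\end{lemma}
\begin{proof}
Let $\nu=\sum_u c_ux_u$. First move to $X$ all vertices of length at least $1/10$, at cost at most $10\nu$. Then repeatedly choose a remaining vertex $v$, starting with $\rho$. With distances $d'$ taken in the remaining graph, define for $r\in[1/10,1/5]$
\begin{align*}
B(r)&=\{u: d'(v,u)+x_u\le r\},\qquad \partial(r)=\{u: d'(v,u)\le r<d'(v,u)+x_u\},\\
\vol(r)&=\nu/\ell+\sum_{u\in B(r)}c_ux_u+\sum_{u\in\partial(r)}c_u\,(r-d'(v,u)).
\end{align*}
The set $B(r)$ is connected and contains $v$. Its remaining neighbours lie in $\partial(r)$, and all vertices of $\partial(r)$ have positive length.

Some $r$ satisfies $c(\partial(r))\le\beta\vol(r)$. This is clear if $\nu=0$. Otherwise $\vol$ is positive, continuous and piecewise linear, with right derivative $c(\partial(r))$. If the inequality failed for all $r$, we would get $\vol(1/5)>(\ell+1)\vol(1/10)\ge\nu+\nu/\ell$, which is impossible. Hence among the polynomially many pairs $(B(r),\partial(r))$ we can find one with
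\[
c(\partial(r))\le\beta\Big(\nu/\ell+\sum_{u\in B(r)\cup\partial(r)}c_ux_u\Big).
\]
We move $\partial(r)$ to $X$ and set $B(r)$ aside as a component with centre $v$. Every $u\in N_\Gamma[B(r)]$ has $d(v,u)\le r$. There are at most $\ell$ rounds and they remove disjoint sets, so they cost at most $2\beta\nu$ in total.
\end{proof}

\section{Expensive vertices}\label{sec:exp}

Following~\cite{pic}, we call a vertex \emph{expensive} if it is incident with more than $\tau$ edges of $F_0$, and \emph{cheap} otherwise. There are at most $\tau$ expensive vertices. A set $K\subseteq V(G)$ is \emph{dense} if each of its vertices has at most $\tau$ non-neighbours in $G[K]$. In this section we show that cliques of $H_0$ and dense sets approximate each other.

\begin{theorem}\label{thm:family}
One can compute in polynomial time a nonempty family $\Kfam$ of at most $n$ dense sets such that for every clique $\Omega$ of $H_0$ some $K\in\Kfam$ satisfies $|\Omega\setminus K|\le3\tau$.
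\end{theorem}
\begin{proof}
Call a set $Q$ \emph{almost dense} if at most $\tau$ of its vertices have more than $\tau$ non-neighbours in $G[Q]$. Every clique of $H_0$ is almost dense.

We repeatedly remove from $G$ a vertex $v$ whose closed neighbourhood $Q_v$ in the remaining graph is almost dense. Such a vertex exists: take a simplicial vertex of the subgraph of $H_0$ induced by the remaining vertices. (If none is found, the algorithm fails.) Let $K_v$ arise from $Q_v$ by deleting the vertices with more than $\tau$ non-neighbours in $Q_v$. These sets are dense, and they form $\Kfam$.

If $\Omega$ has no cheap vertex, then $|\Omega|\le\tau$ and any $K$ will do. Otherwise let $v$ be the first cheap vertex of $\Omega$ to be removed. Each vertex of $\Omega\setminus Q_v$ is expensive or is joined to $v$ by an edge of $F_0$. Thus $|\Omega\setminus Q_v|\le2\tau$ and $|\Omega\setminus K_v|\le3\tau$.
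\end{proof}

\begin{lemma}\label{lem:core}
Every dense set $K$ contains a clique $K^\circ$ of $H_0$ with $|K\setminus K^\circ|\le4\tau$.
\end{lemma}
\begin{proof}
Take a maximal collection of pairwise disjoint non-edges of $H_0[K]$, and let $K^\circ$ consist of the other vertices of $K$. If the collection is nonempty, fix a member $ab$. As $H_0$ has no induced $4$-cycle, every other member contains a vertex that is non-adjacent to $a$ or to $b$ in $H_0$, and hence in $G$. So there are at most $2\tau$ members.
\end{proof}

We fix one such \emph{core} $K^\circ$ for each $K\in\Kfam$. The cores are used only in the analysis.

\section{Splitting}\label{sec:split}

The recursion works with \emph{pieces}: graphs $J$ with $V(J)\subseteq V(G)$ that contain $G[V(J)]$ as a subgraph. In this section we describe how a piece is split along a vertex set, and how $H_0$ is adjusted to the resulting pieces.

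\begin{definition}[witness, potential]
A \emph{witness} for a piece $J$ is a pair $(H,Z)$, where $Z\subseteq V(G)$ and $H$ is a chordal graph on $V(J)$, such that
\begin{enumerate}
\item $H$ contains both $J$ and $H_0[V(J)]$, and
\item every edge of $H$ that is not in $H_0$ has an endpoint in $Z$.
\end{enumerate}
For $v\in V(J)$, let $\gamma(v)$ be the least number of cliques of $J$ whose union contains $N_H(v)\setminus N_J(v)$. The \emph{potential} of the witness is $\Phi=\sum_{v\in V(J)\setminus Z}\gamma(v)$. The witness \emph{touches} the vertices touched by $E(H)\setminus E(J)$.
\end{definition}

The pair $(H_0,\emptyset)$ is a witness for $G$ of potential at most $2k$. A witness touches at most $\Phi$ vertices outside $Z$. Enlarging $Z$ preserves a witness and does not increase its potential.

Let $R$ be a minimal separator of $J$ and let $C$ be a full component of $J-R$. Put $V_1=C\cup R$ and $V_2=V(J)\setminus C$. An \emph{elementary split} along $R$ replaces $J$ by the pieces $J_1$ and $J_2$, where $J_i$ is $J[V_i]$ with $R$ turned into a clique. The next lemma is the central step of the analysis.

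\begin{lemma}\label{lem:elementary}
Let $(H,Z)$ be a witness for $J$ of potential $\Phi$, and suppose that $R\setminus Z$ is a clique of $H_0$. Then $J_1$ and $J_2$ have witnesses $(H_1,Z)$ and $(H_2,Z)$ whose potentials sum to at most $\Phi$.
\end{lemma}
\begin{proof}
Let $D_1$ be a full component of $J-R$ other than $C$, and let $D_2=C$. Then $D_i$ is disjoint from $V_i$. Let $T$ be a clique tree of $H$. As $D_i$ is full, the subtree $T_{D_i}$ meets $T_v$ for every $v\in R$.

Define $H_i$ as the intersection graph on $V_i$ in which each $v\in R\cap Z$ is represented by the subtree $T_v\cup T_{D_i}$, and every other vertex $v$ by $T_v$. This graph is chordal and contains $H[V_i]$, and each of its new edges has an endpoint in $R\cap Z$. The vertices of $R\cap Z$ are now adjacent to all other vertices of $R$, while $R\setminus Z$ was already a clique. Hence $(H_i,Z)$ is a witness for $J_i$. Let $\gamma_i$ be the corresponding function $\gamma$.

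Fix $v\in V(J)\setminus Z$ and a family $\mathcal Q$ of $\gamma(v)$ cliques of $J$ covering $N_H(v)\setminus N_J(v)$. Every clique of $J$ is contained in $V_1$ or in $V_2$.

Suppose first that $v\in R$. All of $R\setminus\{v\}$ is adjacent to $v$ in $J_i$, so
\[
N_{H_i}(v)\setminus N_{J_i}(v)=(N_H(v)\setminus N_J(v))\cap(V_i\setminus R).
\]
This set is covered by the members of $\mathcal Q$ that meet $V_i\setminus R$, and these are cliques of $J_i$. No member meets both $V_1\setminus R$ and $V_2\setminus R$. Therefore $\gamma_1(v)+\gamma_2(v)\le\gamma(v)$.

Suppose now that $v\in V_i\setminus R$, so that $v$ occurs only in $J_i$. Replace every member of $\mathcal Q$ that is not contained in $V_i$ by $R$, which is a clique of $J_i$. A replaced member meets $V_i$ only within $R$, so $(N_H(v)\setminus N_J(v))\cap V_i$ remains covered. Any further neighbour of $v$ in $H_i$ belongs to $R$, and exists only if $T_v$ meets $T_{D_i}$. In that case $v$ is adjacent in $H$, but not in $J$, to a vertex of $D_i$. The member of $\mathcal Q$ containing this vertex has been replaced by $R$, so the further neighbours are covered too. Therefore $\gamma_i(v)\le\gamma(v)$.

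Summing over $v$ proves the lemma.
\end{proof}

We extend the operation to arbitrary vertex sets.

\begin{theorem}\label{thm:split}
Given a piece $J$ and $S\subseteq V(J)$, one can compute in polynomial time a set $F_S$ of non-edges of $J[S]$ and, for every component $C$ of $J-S$, a piece $J_C$ on the vertex set $N_J[C]$, such that:
\begin{enumerate}[(a)]
\item if $F_C$ is a completion of $J_C$ for every $C$, then $F_S\cup\bigcup_C F_C$ is a completion of $J$;
\item the sets of non-edges of the pieces $J_C$ are pairwise disjoint sets of non-edges of $J$;
\item if $(H,Z)$ is a witness for $J$ of potential $\Phi$ and $S\setminus Z$ is a clique of $H_0$, then the pieces $J_C$ have witnesses $(H_C,Z)$ whose potentials sum to at most $\Phi$.
\end{enumerate}
\end{theorem}
\begin{proof}
Start with the collection $\{J\}$. While some member has a minimal separator contained in $S$, perform an elementary split along it. To find such a separator, test for every non-adjacent pair $u,v$ of a member whether deleting $S\setminus\{u,v\}$ separates them, and if so shrink the deleted set. A split never duplicates a non-edge, and it discards those between $V_1\setminus R$ and $V_2\setminus R$. Hence there are at most $n^2$ splits. Let $F_S$ be the set of edges added by them.

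All separators used and all edges added lie within $S$. So every component $C$ of $J-S$ stays in exactly one member and keeps its neighbourhood. At the end this member has no vertex outside $N_J[C]$, as otherwise $N_J(C)$ would contain a minimal separator. We call it $J_C$. Every other member has all its vertices in $S$, so it has no minimal separator and is complete.

We have already observed (b). Statement (a) follows by undoing the splits, each time gluing two chordal graphs along a clique. Statement (c) follows by applying Lemma~\ref{lem:elementary} to each split.
\end{proof}

\section{Balanced separators}\label{sec:sep}

A large near-clique may be inherited by all the pieces created by a split, so the number of vertices is not a suitable measure of progress. Instead we maintain a small set $Y\subseteq V(G)$ of \emph{marked} vertices, and for $V'\subseteq V(G)$ we define
\[
\size(V',Y)=\min_{K\in\Kfam}|V'\setminus(K\cup Y)|.
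\]
The goal of this section is the following.

\begin{theorem}\label{thm:sep}
There is a polynomial-time algorithm that, given a piece $J$, a set $Y$ and a positive integer $\sigma$ with $p:=\size(V(J),Y)\ge10\sigma$, either fails or returns $S\subseteq V(J)$, $K\in\Kfam$ and $Y'\supseteq Y$ such that
\begin{enumerate}[(a)]
\item $S\subseteq K\cup Y'$ and $|Y'\setminus Y|\le2\alpha\sigma$;
\item $\size(N_J[C],Y')\le3p/4$ for every component $C$ of $J-S$.
\end{enumerate}
Suppose that $J$ has a witness $(H,Z)$ that touches $t$ vertices and satisfies $|Z\setminus Y|+7\tau\le\sigma$. Then the algorithm does not fail, and the number of non-edges of $J[S]$ is at most
\begin{equation}\label{eq:sepcost}
|Y'|^2+\big(\tau+(2\alpha+1)|Y'|\big)(t+4\tau).
\end{equation}
\end{theorem}

We first set up a linear program and show that a clique of $H$ gives a solution to it. Then we round an arbitrary solution.

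\subsection{The linear program}

Let $W\in\Kfam$ attain the minimum in the definition of $p$, and put $P=V(J)\setminus(W\cup Y)$, so that $|P|=p$. Construct a graph $\Gamma$ from $J$ by adding a vertex $\rho$ and, for every $w\in W\cap V(J)$, a vertex $w'$ adjacent to $w$ and to $\rho$. Deleting $w'$ will correspond to marking $w$ without putting it in the separator.

We try all triples $(K,a,b)$ with $K\in\Kfam$, $a\in V(J)$ and $b\in\{1,\ldots,n+4\tau\}$. For a given triple put $K_a=K\cap N_J[a]$, and call a vertex of $\Gamma$
\begin{itemize}
\item \emph{new} if it belongs to $V(J)\setminus(K\cup Y)$ or is one of the vertices $w'$;
\item \emph{outer} if it belongs to $(K\cap V(J))\setminus K_a$;
\item \emph{forbidden} if it is $\rho$, or if it belongs to $V(J)\setminus K$ and has more than $b$ non-neighbours in $K_a$ in the graph $J$.
\end{itemize}
Let $P_\rho=P$, and let $P_v=P\setminus K$ for all other vertices $v$ of $\Gamma$. We look for lengths $x\colon V(\Gamma)\to[0,1]$ that vanish on forbidden vertices and satisfy
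\begin{gather}
\sum_{v\text{ new}}x_v\le\sigma,\qquad \sum_{v\text{ outer}}x_v\le b,\label{eq:budget}\\
\sum_{u\in P_v}\max(0,1-d(v,u))\le 3p/5\qquad\text{for all }v\in V(\Gamma).\label{eq:spread}
\end{gather}
This is a linear program of polynomial size. Indeed, the numbers $\max(0,1-d(v,u))$ form the pointwise least solution of the system $s_{vv}=1$, $s_{vu}\ge0$, and $s_{vq}\ge s_{vu}-x_u$ for all adjacent $u,q$.

\begin{lemma}\label{lem:feasible}
If $J$ has a witness as in Theorem~\ref{thm:sep}, then the program is feasible for some triple with $b=t+4\tau$.
\end{lemma}
\begin{proof}
Let $T$ be a clique tree of $H$, rooted at a node containing the clique $W^\circ\cap V(J)$. For a node $\Omega$, let $D(\Omega)$ be the set of vertices $v$ such that $T_v$ lies in the subtree rooted at $\Omega$. At the root this set is $V(J)$. Let $\Omega$ be a deepest node with $|D(\Omega)\cap P|>p/2$, and let $x$ be the indicator function of
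\[
X^\ast=\Omega\cup\{w': w\in(W\setminus W^\circ)\cap V(J)\}.
\]

\emph{Choice of $K$.} The set $\Omega\setminus Z$ is a clique of $H_0$. By Theorem~\ref{thm:family}, some $K\in\Kfam$ satisfies $|\Omega\setminus(K\cup Y)|\le3\tau+|Z\setminus Y|$. As $|W\setminus W^\circ|\le4\tau$, the set $X^\ast$ contains at most $\sigma$ new vertices.

\emph{Choice of $a$.} We choose $a\in\Omega$ with $N_H[a]\cap K^\circ\subseteq\Omega$. Let $\Omega_K$ be a node containing $K^\circ\cap V(J)$. If $\Omega_K=\Omega$, any $a\in\Omega$ will do. Otherwise take $a\in\Omega$ outside the next node on the path from $\Omega$ to $\Omega_K$; it exists because $\Omega$ is a maximal clique. A subtree that meets $T_a$ and contains $\Omega_K$ must contain $\Omega$, so $a$ is as required.

Every outer vertex of $\Omega$ is adjacent to $a$ in $H$ but not in $J$. There are therefore at most $t$ of them, and \eqref{eq:budget} holds. Moreover, $K_a\subseteq\Omega\cup(K\setminus K^\circ)$. A vertex of $\Omega$ has at most $t$ non-neighbours in $J[\Omega]$, and hence at most $t+4\tau=b$ in $K_a$. So $X^\ast$ contains no forbidden vertex.

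\emph{Spreading constraints.} For $v\in X^\ast$ the sum in \eqref{eq:spread} is at most $1$. For $v$ in a component $C$ of $\Gamma-X^\ast$ it equals $|N_\Gamma[C]\cap P_v|$. Call a vertex $u\in V(J)$ \emph{high} if $T_u$ is disjoint from the subtree rooted at $\Omega$. Every vertex of $J-\Omega$ is high or belongs to $D(\Omega')$ for a child $\Omega'$ of $\Omega$. No edge of $J$ joins a high vertex to $D(\Omega)$, or joins the sets $D(\Omega')$ of two different children. All vertices of $(W^\circ\cap V(J))\setminus\Omega$ are high, as they belong to the root. Thus there are two cases.
\begin{enumerate}
\item All vertices of $C\cap V(J)$ are high. The vertices $\rho$ and $w'$ have no neighbours in $P$, so $N_\Gamma[C]\cap P$ is disjoint from $D(\Omega)$ and has fewer than $p/2$ elements.
\item We have $C\subseteq D(\Omega')$ for a child $\Omega'$. Then $v\ne\rho$, and by the choice of $\Omega$,
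\[
|N_\Gamma[C]\cap(P\setminus K)|\le|D(\Omega')\cap P|+|\Omega\setminus(K\cup Y)|\le p/2+\sigma\le3p/5.\qedhere
\]
\end{enumerate}
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sep}}

For every triple whose program is feasible we compute a solution $x$. We give cost $1/\sigma$ to new vertices, cost $1/b$ to outer vertices, and cost $0$ to the rest. By \eqref{eq:budget} and Lemma~\ref{lem:region} we obtain a set $X$ with no forbidden vertex, at most $2\alpha\sigma$ new vertices and at most $2\alpha b$ outer vertices. Put
\[
S=X\cap V(J),\qquad Y'=Y\cup(S\setminus K)\cup\{w: w'\in X\}.
\]
Among all these outcomes we return one in which $J[S]$ has the fewest non-edges. We fail if no program is feasible.

Every outcome satisfies (a). For (b), let $C$ be a component of $J-S$, and let $v$ be the centre of the component of $\Gamma-X$ containing it. Each vertex of $N_J[C]\cap P_v$ contributes at least $4/5$ to the sum in \eqref{eq:spread}, so $|N_J[C]\cap P_v|\le3p/4$. If $v=\rho$, this says that $|N_J[C]\setminus(W\cup Y)|\le3p/4$. Otherwise $C$ is not connected to $\rho$ in $\Gamma-X$, so $C\cap W\subseteq Y'$. Since also $N_J(C)\subseteq K\cup Y'$, the set $N_J[C]\setminus(K\cup Y')$ is contained in $P\setminus K=P_v$. In both cases (b) follows.

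Finally, assume that the witness exists, and consider the outcome for the triple of Lemma~\ref{lem:feasible}. Every non-edge of $J$ within $K$ has an endpoint that is touched or lies in $K\setminus K^\circ$. As $K$ is dense, there are at most $\tau(t+4\tau)=\tau b$ such non-edges. Every other non-edge of $J[S]$ has an endpoint in $S\setminus K\subseteq Y'$. Such a vertex has at most $|Y'|$ non-neighbours in $S\setminus K$, at most $b$ in $K_a$ since it is not forbidden, and at most $2\alpha b$ among the outer vertices of $S$. This gives \eqref{eq:sepcost} with the set $Y'$ of this particular outcome.

The outcome we return has no more non-edges, but its set $Y'$ could be smaller. We therefore pad $Y'$ in every outcome with arbitrary vertices of $G$ to exactly $\min(n,|Y|+2\alpha\sigma)$ elements. This preserves (a) and (b), and makes the right-hand side of \eqref{eq:sepcost} the same for all outcomes. Theorem~\ref{thm:sep} is proved.

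\section{The recursion}\label{sec:rec}

We now prove Theorem~\ref{thm:reduced}. Set
\[
L=\lceil\log_{4/3}n\rceil,\qquad \sigma=(4L+7)\tau,\qquad \lambda=L(2\alpha\sigma+4\tau)=\Oh(\tau\log^3n).
\]
Note that $\lambda\ge10\sigma$ and $\lambda\ge4\tau$.

\subsection{The algorithm}

We compute $\Kfam$ once. A \emph{call} $(J,Y,S_0)$ consists of a piece, a set of marked vertices, and the separator used by the parent call. It returns a completion of $J$. The initial call is $(G,\emptyset,\emptyset)$, and it has depth $0$. If any subroutine fails, the whole algorithm fails.

A call first solves the following linear program in nonnegative variables $z_v$, $v\in V(J)$:
\begin{equation}\label{eq:coverlp}
\text{minimize}\sum_{v\notin S_0}z_v\quad\text{subject to}\quad \sum_v z_v\le2\lambda,\qquad z_u+z_v\ge1\ \text{ for all critical edges }uv\text{ of }J.
\end{equation}
The call is \emph{light} if \eqref{eq:coverlp} is feasible, and \emph{heavy} otherwise. It then proceeds as follows.
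\begin{enumerate}
\item A light call takes an optimal solution $z$ and applies Lemma~\ref{lem:cover} to the cover $A=\{v:z_v\ge1/2\}$.
\item A heavy call with $\size(V(J),Y)<10\sigma$ applies Lemma~\ref{lem:cover} to the cover $A$ formed by the endpoints of a maximal matching of critical edges.
\item Any other heavy call obtains $S$, $K$ and $Y'$ from Theorem~\ref{thm:sep} and applies Theorem~\ref{thm:split} to $J$ and $S$. It makes the call $(J_C,Y',S)$ for every component $C$ of $J-S$, and returns $F_S$ together with the results of these calls.
\end{enumerate}

By Theorem~\ref{thm:split}(a), the output is a completion. A call at depth $j$ has $\size(V(J),Y)\le(3/4)^jn$, so the third case occurs only at depths below $L$. By Theorem~\ref{thm:split}(b), the pieces at one depth have disjoint sets of non-edges. The piece of a heavy call contains a hole, so there are at most $n^2$ heavy calls at each depth, each with at most $n$ children. The running time is therefore polynomial.

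\subsection{The number of added edges}

\begin{lemma}\label{lem:invariant}
The algorithm does not fail, and one can assign a witness $(H,Z)$ to the piece of every call $(J,Y,S_0)$ so that:
\begin{enumerate}[(a)]
\item at depth $j$ we have $Y\subseteq Z$, $|Y|\le2\alpha\sigma j$ and $|Z\setminus Y|\le4\tau j$; in particular $|Z|\le\lambda$;
\item the children of a call share the same set $Z$, and their potentials sum to at most the potential of that call;
\item the potentials at any one depth sum to at most $2k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Assign $(H_0,\emptyset)$ to the initial call. Consider a call of the third kind at depth $j<L$ whose witness $(H,Z)$ satisfies (a). Then $|Z\setminus Y|+7\tau\le\sigma$, so the algorithm of Theorem~\ref{thm:sep} does not fail. Put $Z'=Z\cup Y'\cup(K\setminus K^\circ)$. The pair $(H,Z')$ is a witness of no larger potential, and $S\setminus Z'\subseteq K^\circ$ is a clique of $H_0$. Theorem~\ref{thm:split}(c) gives witnesses $(H_C,Z')$ for the children that satisfy (b). They satisfy (a) because $|Y'\setminus Y|\le2\alpha\sigma$ and $|Z'\setminus Y'|\le|Z\setminus Y|+4\tau$. Statement (c) follows from (b).
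\end{proof}

Consider a call whose witness has potential $\Phi$ and touches $t$ vertices. Then $t\le\Phi+|Z|\le\Phi+\lambda$. If $t\le2\lambda$, then by Lemma~\ref{lem:cover} the indicator function of the touched vertices is feasible for \eqref{eq:coverlp}. Consequently every heavy call satisfies
\begin{equation}\label{eq:heavy}
\Phi>\lambda\qquad\text{and}\qquad t\le2\Phi.
\end{equation}

\begin{lemma}\label{lem:light}
Let $(J,Y,S_0)$ be a light call whose witness $(H,Z)$ has potential $\Phi$. Apart from edges with both endpoints in $S_0$, the call adds at most $4\lambda\,(4\Phi+2|(Z\cap V(J))\setminus S_0|)$ edges.
\end{lemma}
\begin{proof}
We have $|A|\le4\lambda$, and the number of edges in question is at most $|A|\cdot|A\setminus S_0|$. If $\Phi>\lambda$, then $|A\setminus S_0|\le4\Phi$. Otherwise $t\le2\lambda$, so the value of \eqref{eq:coverlp} is at most the number of touched vertices outside $S_0$. This number is at most $\Phi+|(Z\cap V(J))\setminus S_0|$, and $|A\setminus S_0|$ is at most twice the value of \eqref{eq:coverlp}.
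\end{proof}

If the initial call is light, then by Lemma~\ref{lem:light} the output has at most $32\lambda k$ edges. Otherwise we charge every added edge to a heavy call. A call of the second kind is charged for the edges it adds. A call of the third kind is charged for all non-edges of $J[S]$, and for all other edges added by its light children.

\begin{lemma}\label{lem:charge}
A heavy call of potential $\Phi$ is charged for at most $(6\alpha+31)\lambda\Phi$ edges.
\end{lemma}
\begin{proof}
In a call of the second kind we have $|A|\le2t\le4\Phi$, because the touched vertices form a cover. Some $W\in\Kfam$ satisfies $|V(J)\setminus W|\le10\sigma+|Y|\le2\lambda$. As $W$ is dense, $J[A]$ has at most $(\tau+2\lambda)|A|\le12\lambda\Phi$ non-edges.

In a call of the third kind we have $|Y'|\le\lambda$, and $t+4\tau\le3\Phi$ by \eqref{eq:heavy}. By \eqref{eq:sepcost}, the number of non-edges of $J[S]$ is at most
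\[
\lambda^2+(2\alpha+2)\lambda\cdot3\Phi\le(6\alpha+7)\lambda\Phi.
\]
The sets $V(J_C)\setminus S=C$ are pairwise disjoint. By Lemmata~\ref{lem:invariant} and~\ref{lem:light}, the light children together add at most $4\lambda(4\Phi+2\lambda)\le24\lambda\Phi$ other edges.
\end{proof}

Summing over the at most $L+1$ depths and using Lemma~\ref{lem:invariant}(c), we find that the output has at most
\[
(L+1)\cdot(6\alpha+31)\lambda\cdot2k=\Oh(\tau k\log^5n)
\]
edges. This proves Theorem~\ref{thm:reduced}, and with it Theorems~\ref{thm:fine} and~\ref{thm:main}.

\section{Conclusions}\label{sec:conc}

We have shown that \mfi{} can be approximated within $\widetilde{\Oh}(\sqrt{\opt})$ on all graphs. Whether a polylogarithmic ratio is possible in general remains open. By Theorem~\ref{thm:fine}, such a ratio holds whenever some optimal solution is an $(\opt,\tau)$-completion with polylogarithmic $\tau$.

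The factor $\tau$ is lost because the potential counts a whole clique of new neighbours as one unit: Lemma~\ref{lem:elementary} may replace a single added edge by edges to all $\widetilde{\Oh}(\tau)$ exceptional vertices of a separator. A natural way to reduce this loss would be to use separators that are well linked through both sides, rather than merely minimal. We do not know how to find such separators while keeping the number of their non-edges small.

\end{document}
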